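\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Irr}{{\rm Irr}}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{{\rm d}}
\newcommand{\rd}{{\rm rd}}
\newcommand{\V}{\mathcal V}
\newcommand{\M}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\p}{\mathfrak p}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Moments in the Chebotarev density theorem:\\ short proofs for characters of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the conditional lower bounds of de la Bret\`eche, Fiorilli and Jouve for moments of the Chebotarev error term when the Galois group has a character of large degree. Both of their theorems are derived from Weil's explicit formula and the computation of one multinomial coefficient. The argument also gives sharper error terms for the moments of the variance, and non-Gaussian moments in a wider range of root discriminants.
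\end{abstract}

\maketitle

\section{Introduction}

Consider a Galois extension $L/K$ of number fields with group $G\neq\{1\}$. To a class function $t$ on $G$ and a weight $\eta$ one attaches the sum
\[
\psi_\eta(x,t):=\sum_{\p\triangleleft\mathcal O_K}\sum_{\nu\geq1}t(\varphi_\p^\nu)\frac{\log\mathcal N\p}{\mathcal N\p^{\nu/2}}\,\eta\big(\log(\mathcal N\p^\nu/x)\big).
\]
Here $\varphi_\p$ is a Frobenius element at the prime $\p$, and $t(\varphi_\p^\nu)$ is averaged over inertia if $\p$ ramifies. De la Bret\`eche, Fiorilli and Jouve \cite{BFJ2} proved two theorems on the moments of this sum when one irreducible character accounts for most of $|G|$. Our purpose is to prove them more simply.

We use their spaces of weights. Write $\widehat\eta(\xi)=\int_\R\eta(u)\e^{-2\pi i\xi u}\d u$. For $\delta>0$, the set $\mathcal S_\delta$ consists of the non-zero even differentiable $\eta\colon\R\to\R$ with
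\[
\eta(u),\eta'(u)\ll\e^{-(\frac12+\delta)|u|},\qquad
0\leq\widehat\eta(\xi)\ll(|\xi|+1)^{-1}(\log(|\xi|+2))^{-2-\delta}.
\]
The set $\mathcal U$ consists of the non-zero even integrable $\Phi$ with $\Phi,\widehat\Phi\geq0$. For $\Phi\in\mathcal U$ and $U>0$, put
\[
\E_U[h]:=\frac1{U\int_0^\infty\Phi}\int_0^\infty\Phi(\tfrac uU)h(u)\,\d u,\qquad \omega(U):=\E_U[\e^{-u/2}].
\]
Then $\omega(U)\to0$ as $U\to\infty$, and $\omega(U)\ll_\Phi1/U$ if $\Phi$ is bounded.

By AC and GRH we mean Artin's holomorphy conjecture and the Riemann Hypothesis for the Artin $L$-functions $L(\cdot,\chi)$, $\chi\in\Irr(G)$. Let $k_\chi(\gamma)$ be the order of vanishing of $L(\cdot,\chi)$ at $\frac12+i\gamma$, so that $k_{\overline\chi}(\gamma)=k_\chi(-\gamma)$, and let $\mathcal L_\eta:=\int_\R\e^{u/2}\eta(u)\d u$. Fix a sign $\sigma=\pm1$ and define
\begin{equation}\label{eq:centered}
\psi^*_\eta(\e^u,\chi):=\psi_\eta(\e^u,\chi)-\mathbf 1_{\chi=1}\e^{u/2}\mathcal L_\eta-\sigma\,\widehat\eta(0)k_\chi(0)\qquad(\chi\in\Irr(G)),
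\end{equation}
extended to all class functions by linearity. The definition in \cite{BFJ2} has $\sigma=1$. The choice $\sigma=-1$ is the one that removes the central zeros, as is done in the proofs there. We treat both.

For a conjugacy class $C$, let $t_C:=\frac{|G|}{|C|}\mathbf 1_C=\sum_\chi\overline{\chi(C)}\chi$. The numbers $\psi_\eta^*(\e^u,t_C)$ are real, and the moments to be studied are
\begin{align*}
\M_n(u)&:=\frac1{|G|}\sum_C|C|\,\psi^*_\eta(\e^u,t_C)^n,&
m_2&:=\lim_{U\to\infty}\frac1U\int_2^U\M_2(u)\,\d u,\\
\V_{2,s}(U)&:=\E_U\big[(\M_2-m_2)^s\big],&
M_{n,1}(U)&:=\E_U[\M_n].
\end{align*}
They will be compared with the moments of $Y^2$ and $Y^2-1$ for a standard Gaussian $Y$, namely
\[
\mu_{2m}:=\frac{(2m)!}{2^mm!},\qquad H_s:=\sum_{k=0}^s\binom sk(-1)^{s-k}\mu_{2k}.
\]
With $d_L$ the absolute value of the discriminant of $L$ and $\rd_L=d_L^{1/[L:\Q]}$, we abbreviate
\[
n_K:=[K:\Q],\qquad \ell:=n_K\log\rd_L,\qquad T:=\log\log(\rd_L+2),\qquad \alpha:=\int_\R\widehat\eta^{\,2}=\int_\R\eta^2.
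\]
The letter $\kappa$ denotes a positive constant that depends only on $\eta$ and $\delta$, and may change from one occurrence to the next. Implied constants in the proofs depend at most on the weight in $\mathcal S_\delta$ and on $\delta$.

The first statement concerns the moments of the variance.

\begin{theorem}\label{th:1}
Assume AC and GRH, and let $\eta\in\mathcal S_\delta$ and $\Phi\in\mathcal U$. Suppose that $\vartheta\in\Irr(G)$ satisfies $|G|-f\leq\vartheta(1)^2\leq|G|-1$, where $1\leq f\leq\frac14|G|$. Then $m_2$ exists, and for all integers $s\geq1$ and all $U\geq1$,
\[
\V_{2,s}(U)\geq H_s\big(\alpha|G|^{\frac12}\ell\big)^s\Big(1-\frac{2sf}{|G|}-\frac{\kappa s^2}{T}\Big)-(\kappa|G|\ell^2)^s\,\omega(U).
\]
\end{theorem}

This is a sharper form of \cite[Theorem 1.1]{BFJ2}. That result has $s(f/|G|)^{1/2}$ in place of $sf/|G|$, it has $\kappa^s$ in place of $\kappa s^2$, and its last term has $(\sum_\chi\chi(1))^2$ in place of $|G|$.

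\begin{remark}
In \cite{BFJ2} the factor $\omega(U)$ is written $O_\Phi(1/U)$, as is legitimate for bounded $\Phi$. Some such restriction has to be understood there: at the end of \S\ref{sec:variance} we give an unbounded $\Phi\in\mathcal U$ for which the estimate with $1/U$ is false.
\end{remark}

The second statement concerns doubly transitive Frobenius groups. These are the groups $G=N\rtimes H$ with $|H|=d$ and $|N|=d+1$ in which $H$ permutes $N\smallsetminus\{1\}$ transitively by conjugation. Put $T_1:=\log(\rd_L+2)$ and $T_{-1}:=T$.

\begin{theorem}\label{th:2}
Suppose that $G$ is such a group, with $d\geq2$ and $H$ abelian. Assume GRH, and let $\eta\in\mathcal S_\delta$ and $\Phi\in\mathcal U$. Let $m\geq1$ be an integer with $\rd_L\geq\e^{C_0m}$, where $C_0$ is large enough in terms of $\eta$. Then for $U\geq1$,
\begin{equation}\label{eq:th2a}
M_{2m,1}(U)\geq\frac{\mu_{2m}d^{2m}}{d(d+1)}\big(\alpha(d-1)\ell\big)^m\Big(1-\frac{\kappa m}{T_\sigma}\Big)-(d+1)^{4m-2}(\kappa\ell)^{2m}\,\omega(U).
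\end{equation}
In addition,
\begin{equation}\label{eq:th2b}
\liminf_{U\to\infty}\frac{M_{2m,1}(U)}{M_{2,1}(U)^m}\geq\frac{d^{2m-2}}{(\kappa\ell)^m}.
\end{equation}
\end{theorem}

The right hand side of \eqref{eq:th2b} exceeds the bound $(1+o(1))\mu_{2m}d^{m-2}/\ell^m$ of \cite[Theorem 1.2]{BFJ2} by a factor of order $d^m$. If $d\to\infty$ and $\ell\ll d^{2-\eps}$, it tends to infinity for each fixed $m>2/\eps$, so the moments are not Gaussian. The range obtained in \cite{BFJ2} is $\ell=o(d^{1-\eps})$. The example given there is $K=\Q$, $L=\Q(a^{1/p},\zeta_p)$ with $a,p$ prime, for which $d=p-1$ and $\log p\ll\ell\ll\log(ap)$. One may now take $\log a$ as large as $p^{2-\eps}$.

\begin{remark}
For $\sigma=1$, the bound \eqref{eq:th2a} gives the first estimate of \cite[Theorem 1.2]{BFJ2}, provided that the factor printed there as $\widehat\eta^{2m}(0)$ is read as $\widehat{\eta^2}(0)^m=\alpha^m$. The end of \S\ref{sec:frobenius} explains why we take this to be a misprint. For $\sigma=-1$, possible vanishing at the central point limits us to the weaker relative error $m/T$ in \eqref{eq:th2a}. The sign has no effect on Theorem~\ref{th:1} or on \eqref{eq:th2b}.
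\end{remark}

The only earlier proofs we know are those of \cite{BFJ2}. We keep their starting point: positivity in the explicit formula, an idea of de la Bret\`eche and Fiorilli \cite{BF1,BF2}, allows one to retain only the diagonal terms coming from $\vartheta$. The simplifications are the following.
\begin{itemize}
\item We compare trigonometric series coefficient by coefficient before averaging. One multinomial coefficient then serves for both theorems. It replaces the sums over constrained tuples of zeros and the involutions of \cite[\S2]{BFJ2}, and also the separate combinatorial lemma imported there from \cite{BFJ1}.
\item The conductor of $\vartheta$ is bounded below by subtracting the other conductors from the discriminant. No estimate for character values is needed.
\item We only need to know that no single ordinate carries much of the weighted mass of the zeros. This follows from the same formula that evaluates the total mass. Thus we use neither the Riemann--von Mangoldt formula nor \cite[Theorem 5]{CCM}, which rests on extremal functions of exponential type.
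\item Theorem~\ref{th:2} comes from the identity class alone. This removes the generalized orthogonality relations and the mixed sums over characters of \cite[\S3]{BFJ2}. (The moments attached to the identity class itself are studied in \cite[\S2]{BFJ1}, in particular for the radical extensions above.)
\end{itemize}
No result of these papers is assumed. Our inputs are Weil's formula, Minkowski's discriminant bound, the Aramata--Brauer theorem and the basic theory of Artin $L$-functions \cite[Chapter VII]{Ne}.

Section~\ref{sec:variance} contains four lemmas and the proof of Theorem~\ref{th:1}. In \S\ref{sec:frobenius} we deduce Theorem~\ref{th:2} from the same lemmas.

\section{Fluctuations of the variance: Proof of Theorem~\ref{th:1}}\label{sec:variance}

We assume AC and GRH in this section. Minkowski's bound gives $\log\rd_L\gg1$, and hence
\begin{equation}\label{eq:mink}
1\leq n_K\ll\ell\,\e^{-T}\leq\ell/T\ll\ell.
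\end{equation}
We begin with the conductors $A(\chi):=d_K^{\chi(1)}\mathcal N\mathfrak f(\chi)$, where $\mathfrak f(\chi)$ is Artin's conductor ideal. The upper bound below is part of \cite[Lemma 4.1]{FJ}, and we include its proof.

\begin{lemma}\label{lem:cond}
Every $\chi\in\Irr(G)$ satisfies
\[
\frac{2\chi(1)^2-|G|}{\chi(1)}\,\ell\leq\log A(\chi)\leq2\chi(1)\ell.
\]
\end{lemma}

\begin{proof}
Let $\chi_{\rm reg}$ be the regular character. The conductor--discriminant formula states that
\begin{equation}\label{eq:cd}
\sum_\chi\chi(1)\log A(\chi)=\log A(\chi_{\rm reg})=\log d_L=|G|\ell.
\end{equation}
The exponent of $\p$ in the conductor of a representation $V$ is $\sum_{i\geq0}[G_0:G_i]^{-1}\operatorname{codim}V^{G_i}$, where the $G_i$ are the ramification groups at a prime above $\p$. Only the groups $G_i\neq\{1\}$ contribute. For these, the codimension is at most $\chi(1)$ for $\chi$, and is $|G|-[G:G_i]\geq|G|/2$ for $\chi_{\rm reg}$. Therefore $\log A(\chi)\leq2\chi(1)|G|^{-1}\log A(\chi_{\rm reg})=2\chi(1)\ell$. Applying this to all the other characters in \eqref{eq:cd} gives $\chi(1)\log A(\chi)\geq|G|\ell-2(|G|-\chi(1)^2)\ell$.
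\end{proof}

Next we set up the positivity argument. Let $\PP$ be the set of series $F(u)=\sum_{\lambda\in\R}c_\lambda\e^{i\lambda u}$ with $c_\lambda\geq0$ and $\sum c_\lambda<\infty$. Such an $F$ is bounded by $F(0)$, and its mean value is its constant term $c_0$. Write $F_1\succeq F_2$ if $F_1-F_2\in\PP$. The set $\PP$ is stable under sums, products and complex conjugation, so relations $\succeq$ between its elements can be added and multiplied. If $F\in\PP$ is real-valued, then $F(u)=\sum c_\lambda\cos(\lambda u)$, whence
\begin{equation}\label{eq:pos}
\E_U[F]=\sum_\lambda c_\lambda\frac{\widehat\Phi(U\lambda/2\pi)}{\widehat\Phi(0)}\geq c_0,\qquad\lim_{U\to\infty}\E_U[F]=c_0.
\end{equation}
The limit follows from the Riemann--Lebesgue lemma. In particular, if such an $F$ satisfies $F\succeq c$ for a constant $c$, then $\E_U[F]\geq c$.

All the combinatorics we need is in the next lemma, a variant of the count in the classical moment proof of the central limit theorem. We write $x_+=\max(x,0)$.

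\begin{lemma}\label{lem:coef}
Let $X_1,X_2,\ldots\in\PP$ satisfy $\sum_jX_j(0)<\infty$. Suppose that $X_j^2\succeq w_j$ for constants $0\leq w_j\leq\beta$. Let $s\geq1$ and $B:=(\sum_jw_j-s\beta)_+$. Then $H_s\geq0$, and
\[
\Big(\sum_{i\neq j}X_iX_j\Big)^s\succeq H_sB^s,\qquad\Big(\sum_jX_j\Big)^{2s}\succeq\mu_{2s}B^s.
\]
\end{lemma}

\begin{proof}
Regard the $X_j$ as indeterminates, and let $J$ be a set of $s$ indices. The coefficient of $\prod_{j\in J}X_j^2$ in $(\sum X_j^2)^{s-k}(\sum X_j)^{2k}$ is
\[
\frac{s!}{k!}\cdot\frac{(2k)!}{2^k}=s!\,\mu_{2k}.
\]
Indeed, one lists $s-k$ distinct elements of $J$, and then arranges in a row two copies of each of the other $k$. Since $\sum_{i\neq j}X_iX_j=(\sum X_j)^2-\sum X_j^2$, the binomial theorem shows that this monomial has coefficients $s!H_s$ and $s!\mu_{2s}$ in the two powers of the statement.

Both powers visibly have non-negative coefficients. Thus $H_s\geq0$, and all monomials of any other shape may be dropped. Finally,
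\[
s!\sum_{|J|=s}\prod_{j\in J}X_j^2\succeq\sum_{j_1,\dots,j_s\text{ distinct}}w_{j_1}\cdots w_{j_s}\geq B^s,
\]
because each index has to avoid fewer than $s$ earlier ones.
\end{proof}

We turn to the zeros. For $g\in\mathcal S_\delta$ and $\chi\in\Irr(G)$, define
\[
Z_g(u,\chi):=\sum_{\gamma\in\R}k_\chi(\gamma)\,\widehat g\Big(\frac\gamma{2\pi}\Big)\e^{i\gamma u}.
\]
Weil's explicit formula for the test function $x\mapsto g(x-u)$ is the identity
\begin{multline}\label{eq:weil}
Z_g(u,\chi)=g(u)\log A(\chi)+\mathbf 1_{\chi=1}(\e^{u/2}+\e^{-u/2})\mathcal L_g\\
-\psi_g(\e^u,\chi)-\psi_g(\e^{-u},\overline\chi)+n_0I_0(u)+n_1I_1(u).
\end{multline}
Here $n_0,n_1\geq0$ count the two kinds of gamma factors, $n_0+n_1=\chi(1)n_K$, and
\[
I_a(u):=\Big(\frac{\Gamma'}\Gamma\Big(\frac14+\frac a2\Big)-\log\pi\Big)g(u)+\int_0^\infty\frac{\e^{-(a+\frac12)x}}{1-\e^{-2x}}\big(2g(u)-g(u+x)-g(u-x)\big)\d x.
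\]
For Hecke characters, see \cite{Ba} or \cite[Chapter XVII]{La}. The conditions imposed there hold because our test function is Lipschitz and its product with $\e^{(1+\delta)|x|/2}$ has bounded variation. The case of Artin characters follows by Brauer induction. The sum over zeros is a priori a limit of symmetric partial sums. At $u=0$ its terms are non-negative, so it converges absolutely and $Z_g(\cdot,\chi)\in\PP$.

For either sign $\sigma$, the function
\[
F_\chi(u):=Z_\eta(u,\chi)+\sigma\,\widehat\eta(0)k_\chi(0)
\]
therefore lies in $\PP$, and $F_{\overline\chi}=\overline{F_\chi}$. We estimate the terms of \eqref{eq:weil} trivially, as in \cite[\S2]{BF2}.

\begin{lemma}\label{lem:explicit}
For $g\in\mathcal S_\delta$, $\chi\in\Irr(G)$ and $u\in\R$,
\begin{equation}\label{eq:short}
Z_g(u,\chi)=g(u)\log A(\chi)+O\big(\chi(1)n_K\e^{|u|}\big).
\end{equation}
For $u\geq0$ we also have
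\begin{equation}\label{eq:long}
\psi_\eta^*(\e^u,\chi)=-F_\chi(u)+O\big(\chi(1)\ell\,\e^{-u/2}\big),\qquad F_\chi(u)\ll\chi(1)\ell.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\delta\leq\frac12$. Since $g(x)\ll\e^{-(\frac12+\delta)x}$ on all of $\R$, every real $v$ satisfies
\[
\psi_g(\e^v,\chi)\ll\chi(1)\e^{(\frac12+\delta)v}\Big|\frac{\zeta_K'}{\zeta_K}(1+\delta)\Big|\ll\chi(1)n_K\e^{(\frac12+\delta)v}.
\]
Moreover $I_a(u)\ll\e^{-|u|/2}$. For the part $x\leq1$ of the integral this follows from the bound on $g'$. For $x\geq1$, use $\e^{-x/2}\leq\e^{-|u|/2}\e^{|u\pm x|/2}$ and the integrability of $\e^{|y|/2}g(y)$.

Inserting these bounds in \eqref{eq:weil} gives \eqref{eq:short}. With $g=\eta$, it also gives the first part of \eqref{eq:long}, by Lemma~\ref{lem:cond} and \eqref{eq:mink}. Lastly, $|F_\chi(u)|\leq2Z_\eta(0,\chi)\ll\chi(1)\ell$ by \eqref{eq:short}.
\end{proof}

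\begin{lemma}\label{lem:mass}
For $\chi\in\Irr(G)$, the weights $w_\chi(\gamma):=k_\chi(\gamma)\widehat\eta(\gamma/2\pi)^2$ satisfy
\[
\sum_{\gamma\in\R}w_\chi(\gamma)=\alpha\log A(\chi)+O(\chi(1)n_K),\qquad\max_{\gamma\in\R}w_\chi(\gamma)\ll\frac{\chi(1)\ell}T.
\]
\end{lemma}

\begin{proof}
Take $g=\eta*\eta\in\mathcal S_{\delta/2}$, so that $\widehat g=\widehat\eta^{\,2}$ and $g(0)=\alpha$. The first estimate is \eqref{eq:short} at $u=0$. For the second we use Fej\'er's kernel, as in the classical bounds for analytic ranks (compare \cite[Proposition 5.21]{IK}). The integral $\frac1T\int_{-T}^T(1-|u|/T)\e^{ixu}\d u$ is non-negative for real $x$ and equals $1$ at $x=0$. Hence, by \eqref{eq:short}, Lemma~\ref{lem:cond} and \eqref{eq:mink},
\[
w_\chi(\gamma)\leq\frac1T\int_{-T}^T\Big(1-\frac{|u|}T\Big)Z_g(u,\chi)\e^{-i\gamma u}\d u\ll\frac{\log A(\chi)+\chi(1)n_K\e^T}T\ll\frac{\chi(1)\ell}T.\qedhere
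\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}]
Let $P:=\sum_\chi|F_\chi|^2\in\PP$. Orthogonality of characters gives $\M_2(u)=\sum_\chi|\psi_\eta^*(\e^u,\chi)|^2$. Since $\sum_\chi\chi(1)^2=|G|$, we obtain from \eqref{eq:long} that
\begin{equation}\label{eq:M2}
\M_2(u)=P(u)+O\big(|G|\ell^2\e^{-u/2}\big),\qquad P(u)\ll|G|\ell^2\qquad(u\geq0).
\end{equation}
Thus $m_2$ exists and is the constant term of $P$. The inequality $|x^s-y^s|\leq s|x-y|\max(|x|,|y|)^{s-1}$ now yields
\begin{equation}\label{eq:reduce}
\V_{2,s}(U)\geq\E_U\big[(P-m_2)^s\big]-(\kappa|G|\ell^2)^s\omega(U).
\end{equation}

Since $2\vartheta(1)^2>|G|$, we must have $\overline\vartheta=\vartheta$, so $k_\vartheta$ is even. Let $\gamma_1<\gamma_2<\cdots$ be the \emph{distinct} positive ordinates of the zeros of $L(\cdot,\vartheta)$, and put
\[
X_j(u):=2k_\vartheta(\gamma_j)\,\widehat\eta\Big(\frac{\gamma_j}{2\pi}\Big)\cos(\gamma_ju).
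\]
Then $F_\vartheta\succeq\sum_jX_j$, and so $P\succeq F_\vartheta^2\succeq\sum_{i\neq j}X_iX_j$. The last series has no constant term, because the $\gamma_j$ are positive and distinct. We may therefore remove the constant term of $P$:
\[
P-m_2\succeq\sum_{i\neq j}X_iX_j.
\]
As $k^2\geq k$ for every integer $k$, we have $X_j^2\succeq2w_\vartheta(\gamma_j)$. Lemma~\ref{lem:coef}, with $\beta=2\max w_\vartheta$, gives $(P-m_2)^s\succeq H_sB^s$, where
\[
B\geq\sum_{\gamma\in\R}w_\vartheta(\gamma)-(2s+1)\max w_\vartheta
\geq\alpha\log A(\vartheta)-\frac{\kappa s\vartheta(1)\ell}T
\geq\alpha|G|^{\frac12}\ell\Big(1-\frac{2f}{|G|}-\frac{\kappa s}T\Big).
\]
The second step uses Lemma~\ref{lem:mass} and \eqref{eq:mink}. The third uses Lemma~\ref{lem:cond} and $|G|-f\leq\vartheta(1)^2\leq|G|$. The theorem follows from \eqref{eq:pos}, \eqref{eq:reduce} and Bernoulli's inequality $(1-x)_+^s\geq1-sx$.
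\end{proof}

\begin{remark}
The following example, which plays no role in the proofs, shows that $\omega(U)$ cannot be replaced by $O_\Phi(1/U)$ for all $\Phi\in\mathcal U$. Fix $L/K$ and take $\eta(u)=r\eta_0(ru)$, where $\eta_0\in\mathcal S_\delta$ has compact support and integral $1$. As $r\to\infty$, the sums $\psi_\eta(1,\chi)$ eventually vanish, so $\M_2(0)$ stays bounded, whereas $m_2\geq\sum_{\gamma\neq0}w_\vartheta(\gamma)\to\infty$. Fix $r$ with $c:=m_2-\M_2(0)>0$.

Let $v(U)$ be the value of $\V_{2,1}(U)$ for the weight $\e^{-|u|}\in\mathcal U$. It is bounded, with $v(0^+)=-c$ and $v(\infty)=0$. Choose $R_1,U_1,R_2,U_2,\dots$ successively so large that $U_k\geq4^k$, that $v(U_k/R_j)\leq2^{-k}c/4$ for $j\leq k$, and that $v(U_k/R_j)\leq-c/2$ for $j>k$. The function $\Phi(u)=\sum_{j\geq1}2^{-j}R_j\e^{-R_j|u|}$, with $\Phi(0):=0$, lies in $\mathcal U$. For this weight,
\[
\V_{2,1}(U_k)=\sum_{j\geq1}2^{-j}v(U_k/R_j)\leq-2^{-k}c/4.
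\]
Thus $U_k\V_{2,1}(U_k)\to-\infty$, although $H_1=0$.
\end{remark}

\section{Doubly transitive Frobenius groups: Proof of Theorem~\ref{th:2}}\label{sec:frobenius}

We need only the following information on the group.

\begin{lemma}\label{lem:frob}
For $G$ as in Theorem~\ref{th:2}, the set $\Irr(G)$ consists of $d$ linear characters and a real character $\vartheta$ of degree $d$. Moreover AC holds, and $\log A(\vartheta)\geq d\ell$.
\end{lemma}

\begin{proof}
The action of $G$ on $G/H$ is doubly transitive, so its character is $1+\vartheta$ with $\vartheta$ real and irreducible of degree $d$. Together with the $d$ linear characters of $G/N\simeq H$, this accounts for $|G|=d^2+d$. Writing $L'$ for the fixed field of $N$, we deduce that
\[
L(\cdot,\vartheta)^d=\zeta_L/\zeta_{L'},\qquad A(\vartheta)^d=d_L/d_{L'}.
\]
The Aramata--Brauer theorem \cite{Br} says that $\zeta_L/\zeta_{L'}$ is entire whenever $L/L'$ is Galois. Hence the meromorphic function $L(\cdot,\vartheta)$ is entire. For the linear characters, AC follows from class field theory. Finally $d_{L'}^{\,d+1}$ divides $d_L$, so $d\log A(\vartheta)\geq\frac d{d+1}\log d_L=d^2\ell$.
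\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
Every conjugacy class contributes a non-negative amount to $\M_{2m}$. We keep only $C=\{1\}$, for which $t_C=\sum_\chi\chi(1)\chi$. By \eqref{eq:long}, the real-valued function $R:=\sum_\chi\chi(1)F_\chi$ satisfies
\[
\psi^*_\eta(\e^u,t_{\{1\}})=-R(u)+O\big(|G|\ell\,\e^{-u/2}\big),\qquad R(u)\ll|G|\ell.
\]
Also $R\succeq dF_\vartheta$. Arguing as for \eqref{eq:reduce} and then applying \eqref{eq:pos}, we find that
\begin{equation}\label{eq:identity}
M_{2m,1}(U)\geq\frac{d^{2m}}{d(d+1)}\E_U\big[F_\vartheta^{2m}\big]-|G|^{2m-1}(\kappa\ell)^{2m}\omega(U).
\end{equation}

This time, list the positive ordinates $\gamma_j$ of the zeros of $L(\cdot,\vartheta)$ \emph{with multiplicity}. If $\sigma=1$, add $k_\vartheta(0)$ copies of $0$ to the list. Then $F_\vartheta=\sum_jX_j$ with $X_j(u):=2\widehat\eta(\gamma_j/2\pi)\cos(\gamma_ju)$, and
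\[
X_j^2\succeq w_j:=2\widehat\eta(\gamma_j/2\pi)^2,\qquad w_j\leq\beta:=2\|\widehat\eta\|_\infty^2.
\]
Lemmas~\ref{lem:mass} and~\ref{lem:frob}, together with \eqref{eq:mink}, give
\[
\sum_jw_j=\sum_{\gamma\in\R}w_\vartheta(\gamma)+\sigma w_\vartheta(0)\geq\alpha d\ell-\frac{\kappa d\ell}{T_\sigma}.
\]
Moreover $m\beta\leq\beta\ell/C_0\leq\alpha\ell$ when $C_0$ is large. By Lemma~\ref{lem:coef},
\begin{equation}\label{eq:gauss}
F_\vartheta^{2m}\succeq\mu_{2m}\big(\alpha(d-1)\ell\big)^m(1-\kappa/T_\sigma)_+^m.
\end{equation}
Inserting this in \eqref{eq:identity} and using Bernoulli's inequality proves \eqref{eq:th2a}.

For \eqref{eq:th2b}, let $V$ be the constant term of $F_\vartheta^2$. The case $m=1$ of \eqref{eq:gauss} gives $V\gg d\ell$ when $C_0$ is large. By \eqref{eq:long}, each of the $d$ linear characters contributes $O(\ell^2)$ to the constant term of $P$. Hence \eqref{eq:pos} and \eqref{eq:M2}, which hold for any $G$, show that
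\[
\lim_{U\to\infty}M_{2,1}(U)=m_2,\qquad V\leq m_2\leq V+O(d\ell^2)\ll\ell V.
\]
On the other hand $F_\vartheta^{2m}\succeq V^m$, so \eqref{eq:identity} gives $\liminf_{U\to\infty}M_{2m,1}(U)\geq\frac12d^{2m-2}V^m$. Dividing by $m_2^m$ completes the proof.
\end{proof}

\begin{remark}
In \cite{BFJ2} the factor $\widehat\eta^{2m}(0)$ arises from evaluating $\sum_{\gamma\neq0}w_\vartheta(\gamma)$, whose leading constant is $\alpha$ by Lemma~\ref{lem:mass}. Reading that factor as $\widehat\eta(0)^{2m}$ would have an implausible consequence. Take $K=\Q$, $G=S_3$ and $m=1$, and let $\rd_L\to\infty$. That reading gives $m_2\geq(\frac23+o(1))\widehat\eta(0)^2\ell$. If all $k_\chi(\gamma)$ are at most a fixed $k$, then Lemma~\ref{lem:mass} and \eqref{eq:cd} give $m_2\leq(24k\alpha+o(1))\ell$. Dilating a compactly supported $\eta$ makes $\widehat\eta(0)^2/\alpha$ arbitrarily large. So every infinite family of $S_3$-extensions of $\Q$ would have zeros of unbounded multiplicity.
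\end{remark}

\end{document}
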